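\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
\Large{\bf NONPERTURBATIVE STABILITY OF SCALING REGIMES OF AN ANISOTROPICALLY ADVECTED VECTOR FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small A transverse vector field advected by an anisotropic Gaussian flow with finite correlation time is studied without expansion in the coupling constant or in the exponents $\ve$, $\eta$ of the flow. The scaling regime $\ve=\eta$ is proved to be infrared stable for all $0<\ve<2$, including the Kolmogorov value, in every integer dimension $d\ge2$ and for any anisotropy and coupling. Namely, the exact response function approaches a self-similar limit which is independent of the bare diffusivity tensor and of the ultraviolet cutoff. The correction exponent is at least $a_*\ve$, where $\kappa(1-\pi a_*\cot\pi a_*)=1$ and $\kappa$ is an explicit dimensionless coupling. For $\ve<1$ the exact running charges converge to a nontrivial fixed point, and in a periodic box all finite-time correlation functions have universal limits. In particular, anisotropy does not destabilize this regime in two dimensions.}

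\sect{INTRODUCTION}

Models of passive advection keep the anomalous scaling of developed turbulence while the equation of motion stays linear \cite{FGV}. Their treatment by the field theoretic renormalization group (RG) \cite{Vas} rests on the existence of an infrared (IR) stable fixed point, at which the molecular parameters are forgotten. For a velocity field with finite correlation time the fixed points and their stability are usually known only from the first terms of a loop expansion \cite{Ant,AAH,AHHJ}.

The vector model without stretching (the $A=0$ model \cite{AAR,AHHJ}) is of special interest because it contains a pressure term. Its stability under uniaxial small-scale anisotropy was examined by Jur\v{c}i\v{s}inov\'a, Jur\v{c}i\v{s}in, Remecky and Scholtz, numerically for strong anisotropy \cite{JJRS} and analytically for weak anisotropy \cite{JJRS2}. They found stability in three dimensions and a borderline dimension $d_c\in[2,3]$ below which it is lost. Both works use the one-loop approximation, which gives no control at finite values of the expansion parameters, such as the Kolmogorov values $\ve=\eta=4/3$.

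Rigorous results mostly concern scalars. They include limits in which the flow is effectively weak or rapidly changing \cite{FK,Fan} and bounds on superdiffusion \cite{KO}. For a frozen flow with cubic symmetry and a small exponent, the RG scaling law is proved in \cite{ABK}. Well-posedness of scalar transport by rough Ornstein--Uhlenbeck flows is studied in \cite{OU}, and randomly advected Navier--Stokes equations below the critical scaling in \cite{DH}.

Here the stability problem of \cite{JJRS} is solved for the regime with finite correlation time, at arbitrary coupling and with an explicit rate. We use the Fock space form of the exact moment equations. Commutator estimates with weights depending on the number of quanta are known from \cite{SVY} and from the theory of critical stochastic equations \cite{GPP}. Conjugation by a weight goes back to \cite{CT}, and the variational bounds of Sec.~4 follow \cite{KO,LQSY}. The main new element is the weight $\sum_i k_i^{\ve}$, for which the commutator is bounded uniformly in the number of quanta. This is what gives a power rate. No maximum principle is used, since the pressure destroys it.

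\sect{1. FORMULATION OF THE MODEL}

Let $d\ge2$ be an integer and let $P_{ij}(k)=\delta_{ij}-k_ik_j/k^2$. Powers of a wave vector mean powers of its length. The transverse field $b$ obeys
\begin{equation}
\partial_t b=-Mb-P(v\cdot\nabla)b+f. \label{eq}
\end{equation}
The bare diffusion operator has the symbol $M(p)=P(p)M^{ij}p_ip_jP(p)$, where $M^{ij}$ are constant real matrices. We only require $M(p)$ to be symmetric and nonnegative. In \cite{JJRS}, with a unit vector ${\bf n}$,
\begin{equation}
M(p)=\nu_0P\left[p^2+\chi_{10}({\bf n}\cdot p)^2+\left(\chi_{20}p^2+\chi_{30}({\bf n}\cdot p)^2\right){\bf n}\otimes{\bf n}\right]P. \label{M}
\end{equation}

The velocity is the centered Gaussian field of \cite{JJRS}, with bare charges $g_0,u_0>0$. We choose the unit of time so that $u_0\nu_0=1$ and put $w=g_0/u_0^2$, $z=2-\eta$. Then
\begin{equation}
\la v_i(x,t)v_j(0,0)\ra=\frac w2\int_{|k|\ge m}\frac{dk}{(2\pi)^d}\,\vt(k)^2R_{ij}(k)\,k^{2-d-2\ve}e^{-k^z|t|+ik\cdot x}. \label{v}
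\end{equation}
The matrix $R$ is real, symmetric, even and homogeneous of degree zero, and $cP\le R\le CP$ for some $c,C>0$. It is otherwise arbitrary. The uniaxial case is
\begin{equation}
R=\left(1+\alpha_1({\bf n}\cdot k)^2/k^2\right)P+\alpha_2\,P{\bf n}\otimes P{\bf n},\qquad\alpha_{1,2}>-1. \label{R}
\end{equation}
The ultraviolet (UV) cutoff $0\le\vt\le1$ is even, has compact support and equals one for $|k|\le\Lambda$. The IR cutoff $m$ is positive if $\ve\ge1$ and may vanish if $\ve<1$.

Unless stated otherwise, $0<\ve=\eta<2$. This is the line FPV of \cite{JJRS}, and the RG invariant $w$ labels its fixed points. We call the pair $(\vt,M)$ a {\it regularization} and measure it by
\[
\delta=\max\Big\{\Lambda^{-\ve},\ \sup_p\|M(p)\|/p^2\Big\}.
\]
For the usual choice $u_0\simeq\Lambda^\ve$ one has $\delta\simeq\Lambda^{-\ve}$.

For $f=0$ and nonrandom $b(0)\in L^2$, a solution means a weak solution adapted to the velocity, with $\|b(t)\|_{L^2}\le\|b(0)\|_{L^2}$. Weak limits of Galerkin approximations have these properties. The response function $G=\la bb'\ra$ is the matrix on $p^\perp$ defined by
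\[
\int_0^\infty e^{-\lambda t}\la\hat b(p,t)\ra\,dt=G(\lambda,p)\,\hat b(p,0),\qquad s\equiv\re\lambda>0 .
\]
Sec.~3 shows that it does not depend on the choice of solution.

\sect{2. SCALING REGIMES BEYOND THE LOOP EXPANSION}

Let $\kappa$ be the largest eigenvalue of the matrix
\[
\frac{w}{2\ve(2\pi)^d}\int_{|k|=1}R(k)\,d\Omega .
\]
The function
\[
I(a)=1-\pi a\cot\pi a=\sum_{j\ge1}\frac{2a^2}{j^2-a^2}
\]
increases from $0$ to $\infty$ on $(0,1)$. Define $a_*\in(0,1)$ by $\kappa I(a_*)=1$. Since $I(a)\le\pi^2a^2/(3(1-a^2))$, we have $a_*\ge(1+\pi^2\kappa/3)^{-1/2}$.

\begin{theorem}
Let $0<\ve=\eta<2$. There is a function $G_*(\lambda,p;m)$, independent of the regularization, such that for every $0<a<a_*$
\begin{equation}
\|G(\lambda,p)-G_*(\lambda,p;m)\|\le\frac{C}{s}\left(\frac{\delta p^2}{s}\right)^{a}, \label{main}
\end{equation}
where $C$ depends only on $\kappa$ and $a$. Moreover, $G_*(l^z\lambda,lp;lm)=l^{-z}G_*(\lambda,p;m)$ for all $l>0$.
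\end{theorem}

At $\lambda\simeq p^z$ the correction to the scaling function $p^zG_*$ is thus $O((|p|/\Lambda)^{a\ve})$, uniformly in $m$. In this sense the correction exponent satisfies $\omega\ge a_*\ve$. For example, $\kappa=1$ gives $a_*=1/2$, hence $\omega\ge2/3$ at the Kolmogorov point. For $\kappa\to0$ the bound tends to $\ve$. So does the isotropic one-loop exponent $\ve(2+u_*)/(1+u_*)$ obtained from the $\beta$ functions of \cite{JJRS2}.

To compare with the flow of charges in \cite{JJRS}, take $\ve<1$, $m=0$ and define the exact eddy diffusivity at the scale $\mu$ by
\begin{equation}
D_\mu(p)=\lim_{l\to0}l^{-2}\left[G^{-1}(\mu^z,lp)-\mu^z\right]. \label{D}
\end{equation}
We shall compare it with the positive definite matrix on $p^\perp$
\[
D^{(1)}(p)=\frac w2\int\frac{dk}{(2\pi)^d}\,\frac{k^{2-d-2\ve}}{1+k^z}\,(p\cdot R(k)p)\,P(p)P(k)P(p).
\]

\begin{theorem}
Let $0<\ve<1$, $\ve\le\eta<2\ve$ and $m=0$. Then the limit (\ref{D}) exists.

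{\rm(i)} If $\eta=\ve$, there is a tensor $D_*$, independent of the regularization, such that for $0<a<a_*$ and $\delta\mu^\ve\le1$
\[
\|\mu^\ve D_\mu(p)-D_*(p)\|\le C(\kappa,a,\ve)\,(\delta\mu^\ve)^a\,p^2 .
\]
In the sense of quadratic forms,
\begin{equation}
\frac{D^{(1)}}{1+2\kappa c_\ve}\le D_*\le D^{(1)},\qquad c_\ve=\frac{\pi\ve/z}{\sin(\pi\ve/z)}. \label{two}
\end{equation}

{\rm(ii)} If $\eta>\ve$, then $\mu^{2\ve-\eta}D_\mu\to D^{(1)}$ as $\mu\to0$.
\end{theorem}

The proof shows that $D_\mu(p)=P(p)D^{ij}_\mu p_ip_jP(p)$ with a real tensor $D_\mu^{ij}$. In the case (\ref{M}), (\ref{R}) this tensor is built of Kronecker symbols and an even number of vectors ${\bf n}$. Hence $D_\mu$ again has the form (\ref{M}). For $d\ge3$ this defines $\bar\nu,\bar\chi_1,\bar\chi_2,\bar\chi_3$ uniquely, and the two remaining running charges are
\[
\bar u=\mu^{-\eta}/\bar\nu,\qquad\bar g=w\mu^{-2\ve}/\bar\nu^2 .
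\]
By (i), all five charges converge at a power rate, from any admissible bare values, to a point which depends only on $w,\ve,d,\alpha_1,\alpha_2$. By (\ref{two}), $0<g_*,u_*<\infty$. In case (ii), $\bar u\to\infty$, the ratio $\bar g/\bar u$ has a positive limit, and the $\bar\chi_i$ converge. This is the rapid-change regime FPII; related limits for scalars are obtained in \cite{FK,Fan}.

Both theorems include $d=2$. The loss of stability inferred in \cite{JJRS,JJRS2} therefore does not occur in these regimes of the two-dimensional model itself. Note that for $d=2$ the matrix (\ref{M}) reduces to the number
\[
\nu_0p^2\left[1+\chi_{10}x^2+(\chi_{20}+\chi_{30}x^2)(1-x^2)\right],\qquad x={\bf n}\cdot p/|p|,
\]
which has only three independent coefficients. The five-charge system continued to $d=2$ thus contains a variable absent from Eq.~(\ref{eq}). We make no statement about noninteger $d$.

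Universality extends from the mean field to the field itself. Consider the periodic box of side $2\pi$, where the integral in (\ref{v}) becomes a sum over $k\in\mathbb Z^d\setminus\{0\}$. By rescaling, $\delta\to0$ is the limit of a large box at fixed bare parameters.

\begin{theorem}
Let $0<\ve=\eta<1$, and let all regularized velocities in the box be built from the same Gaussian modes. Let $b(0)=0$ and let $f$ be a centered transverse Gaussian force, white in time, independent of $v$ and with finite energy input. For every $t>0$ and $\varphi\in L^2$, the variable $\int\varphi\cdot b(x,t)\,dx$ converges as $\delta\to0$ in $L^r$ of the probability space, for all $r<\infty$. The limit is independent of the regularizations used. Consequently the same holds for the smeared correlation functions of all orders.
\end{theorem}

\sect{3. FOCK SPACE FORMULATION AND THE BASIC ESTIMATE}

Put $\sigma(k)=(w/2)^{1/2}(2\pi)^{-d/2}k^{1-d/2-\ve}R^{1/2}(k)$ for $|k|\ge m$ and $\sigma=0$ otherwise. Note that $\sigma(k)k=0$. The Wiener--Hermite expansion identifies square integrable functionals of the velocity modes at one time with a boson Fock space. There
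\[
v(x)=\int\vt(k)\sigma(k)\left[e^{-ik\cdot x}\hat a^*(k)+e^{ik\cdot x}\hat a(k)\right]dk,
\]
and the Ornstein--Uhlenbeck process (\ref{v}) has the generator $-H$, where $H=\sum_ik_i^z$ is a sum over the quanta present.

The total momentum $p$ of the field and the quanta is conserved. At fixed $p$, a state is a sequence $\psi=(\psi_n(k_1,\dots,k_n))_{n\ge0}$, symmetric in the quanta, each of which carries a vector index. The field has momentum $q=p-\sum_ik_i$, and $\psi_n$ is transverse to $q$ in the field index. For a scalar kernel $Q=Q(k_1,\dots,k_n;k)$ define
\begin{equation}
T[Q](\phi,\psi)=-i\sum_n\sqrt{n+1}\int Q\;\overline{\phi_{n+1}(k_1,\dots,k_n,k)}\cdot\big(\psi_n\otimes\sigma(k)q\big)\,dk\prod_i dk_i . \label{T}
\end{equation}
The advection operator $-P(v\cdot\nabla)$ is $A=A_+-A_+^*$, where $\la\phi,A_+\psi\ra=T[\vt](\phi,\psi)$. The projector does not appear in (\ref{T}) because $\phi$ is transverse.

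Fix $h_0>0$ with $h_0\ge p^2/s$ and set
\[
E=s+\sum_ik_i^z,\qquad h=h_0+\sum_ik_i^\ve,\qquad\|\psi\|_{\pm1}=\|E^{\pm1/2}\psi\| .
\]
Since $\ve+z=2$, the Cauchy--Schwarz inequality gives
\begin{equation}
q^2\le\Big(|p|+\sum_i|k_i|\Big)^2\le hE. \label{key}
\end{equation}
Inside a kernel, a prime denotes the value after the quantum $k$ has been added. Thus $h'=h(1+y)$ with $y=k^\ve/h$.

\begin{lemma}
If $|Q|\le\Phi(y)$, then
\[
|T[Q](\phi,\psi)|\le\Big(\kappa\int_0^\infty\Phi(y)^2\frac{dy}{y^2}\Big)^{1/2}\|\phi\|_1\|\psi\|_1 ,
\]
and (\ref{T}) converges absolutely when the right-hand side is finite.
\end{lemma}

\noindent{\it Proof.} By symmetry, $\sum_n(n+1)\int k^z|\phi_{n+1}|^2=\la\phi,H\phi\ra$. Hence
\begin{equation}
|T[Q](\phi,\psi)|^2\le\la\phi,H\phi\ra\sum_n\int|\psi_n|^2\Big(\int|Q|^2\,|\sigma(k)q|^2k^{-z}dk\Big)\prod_idk_i. \label{CS}
\end{equation}
The inner integral is at most
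\[
\ve\kappa q^2\int_0^\infty\Phi(k^\ve/h)^2k^{-1-\ve}dk=\frac{\kappa q^2}{h}\int_0^\infty\Phi(y)^2\frac{dy}{y^2},
\]
and $q^2/h\le E$ by (\ref{key}). $\square$

\medskip
A {\it test vector} is a square integrable state on whose support $h$ and $n$ are bounded. We study the equation $(\lambda+H+M(q)-A)\psi=F$ in the weak form
\begin{equation}
\la(\bar\lambda+H+M+A)\phi,\psi\ra=\la\phi,F\ra\quad\mbox{for all test vectors }\phi. \label{weak}
\end{equation}
In (\ref{weak}) we allow any even $0\le\vt\le1$ with $\int_{|k|\le1}\vt^2\|\sigma\|^2dk<\infty$. Then $\|A\phi\|_{-1}<\infty$, because $\int_{|k|>1}\|\sigma\|^2k^{-z}dk<\infty$. The case $\vt\equiv1$, $M=0$ is the {\it limit problem}. The {\it adjoint problem} has $\bar\lambda,-A$ in place of $\lambda,A$. The {\it reduced problem} has $\psi_0=\phi_0=0$. Lemmas 2 and 3 apply to the adjoint and reduced problems with the same proofs.

\begin{lemma}
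If $\|F\|_{-1}<\infty$, Eq.~(\ref{weak}) has exactly one solution with $\|\psi\|_1<\infty$. It satisfies
\begin{gather}
\|\psi\|_1^2+\la\psi,M\psi\ra=\re\la\psi,F\ra, \label{en}\\
\|h^{a/2}\psi\|_1\le\frac{\|h^{a/2}F\|_{-1}}{1-\sqrt{\kappa I(a)}}\qquad(0<a<a_*). \label{wt}
\end{gather}
\end{lemma}

\noindent{\it Proof.} After compression to $\{h\le N,\ n\le N\}$ all operators are bounded and $A$ is antisymmetric. The compressed equation therefore has a solution with $\|\psi\|_1\le\|F\|_{-1}$. A weak limit as $N\to\infty$ solves (\ref{weak}).

Let $\psi$ be any solution with $\|\psi\|_1<\infty$. Let $W(h)\ge0$ be bounded and Lipschitz as a function of $\ln h$. We claim that
\begin{equation}
\|W\psi\|_1^2+\la W\psi,MW\psi\ra=\re\la W^2\psi,F\ra+\re T[\vt(W'^2-W^2)](\psi,\psi). \label{id}
\end{equation}

Suppose first that $W$ vanishes for large $h$. Take $\phi=W^2\tau^2\psi$ with $\tau=(1-n/N)_+$. The real part of (\ref{weak}) is then (\ref{id}) with $W\tau$ in place of $W$. Its kernel is the sum of $\vt(W'^2-W^2)\tau'^2$ and $\vt W^2(\tau'^2-\tau^2)$. The first part converges as $N\to\infty$ by Lemma 1 and dominated convergence. The second is $O(\vt/N)$ and is supported where $n<N$ and $h$ is bounded. Estimate it by (\ref{CS}) for $|k|>1$. For $|k|\le1$ use the same inequality with $1$ in place of $k^z$, which replaces $H$ by the number of quanta. By (\ref{key}) its total contribution is $O(N^{-1/2})\|\psi\|_1^2$, and (\ref{id}) follows.

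For general $W$, let
\[
\zeta(x)=\min\{1,(2-2x)_+\}
\]
and apply (\ref{id}) to $W\zeta(h/h_1)$. The kernels are bounded by $C\min(1,y)$ uniformly in $h_1$. Lemma 1 and monotone convergence on the left allow $h_1\to\infty$, which proves the claim.

The choice $W=1$ gives (\ref{en}) and uniqueness. For $W=\min(h,h_1)^{a/2}$ we have
\[
0\le W'^2-W^2\le WW'\,\Phi(y),\qquad\Phi(y)=(1+y)^{a/2}-(1+y)^{-a/2}.
\]
The substitution $1+y=e^t$ gives
\[
\int_0^\infty\Phi^2\frac{dy}{y^2}=\int_0^\infty(2\cosh at-2)\sum_{j\ge1}je^{-jt}\,dt=I(a).
\]
By Lemma 1 the last term of (\ref{id}) is at most $\sqrt{\kappa I(a)}\,\|W\psi\|_1^2$. Moving it to the left and letting $h_1\to\infty$ proves (\ref{wt}). $\square$

\medskip
We now connect (\ref{weak}) with Eq.~(\ref{eq}) for a regularization $(\vt,M)$. Let $\psi$ be the Laplace transform in $t$ of the conditional expectation of $b(t)$ given $v(\cdot,t)$. It\^o's formula for Wick polynomials of $v$ shows that, for almost every $p$, it satisfies (\ref{weak}) with $F_0=\hat b(p,0)$ and $F_n=0$ for $n\ge1$. It is square integrable, and its quanta lie in the support of $\vt$.

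Hence $\tau^2\psi$ is a test vector, and $q^2\le CNE$ on its support by (\ref{key}). Using $|\tau'^2-\tau^2|\le2\tau/N$ and (\ref{CS}) with $1$ in place of $k^z$, we obtain
\[
\|\tau\psi\|_1^2\le\left(\|F\|_{-1}+C\|\psi\|\right)\|\tau\psi\|_1
\]
with $C$ independent of $N$. Thus $\|\psi\|_1<\infty$. So $\psi$ is the solution of Lemma 2, and $GF_0=\psi_0$.

\sect{4. STABILITY OF THE FIXED POINTS}

\begin{lemma}
Let $\psi$ solve a regularized problem with source $F$, and let $\psi_*$ solve the limit problem with source $F_*$. Let $J,J_*$ be two further states, and assume $F=F_*$ and $J=J_*$ on $\{\delta h\le1\}$. If $0<a<a_*$ and the norms $\|h^{a/2}\,\cdot\,\|_{-1}$ of $F,F_*,J,J_*$ are at most $B$, then
\[
|\la J,\psi\ra-\la J_*,\psi_*\ra|\le C(\kappa,a)\,\delta^aB^2 .
\]
\end{lemma}

\noindent{\it Proof.} Let $\phi$ solve the adjoint limit problem with source $J_*$. By (\ref{wt}), the norms $\|h^{a/2}\,\cdot\,\|_1$ of $\psi,\psi_*,\phi$ are at most $CB$.

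Write $\zeta=\zeta(\delta h)$. Test the equation for $\psi$ with $\zeta\tau\phi$ and the equation for $\phi$ with $\zeta\tau\psi$, subtract, and remove $\tau$ as in Lemma 2. The terms containing $\lambda+H$ cancel, leaving
\begin{equation}
\la J,\zeta\psi\ra-\la\zeta\phi,F_*\ra=\la\phi,M\zeta\psi\ra-T[\vt\zeta-\zeta'](\phi,\psi)-\overline{T[\zeta-\vt\zeta'](\psi,\phi)}. \label{cmp}
\end{equation}
By (\ref{key}), $\|M(q)\|\zeta\le\delta hE\zeta\le(\delta h)^aE$. So the first term on the right is $O(\delta^aB^2)$.

If $\zeta'\ne0$, then $k^\ve<1/\delta$ and $\vt(k)=1$. Both kernels in (\ref{cmp}) are therefore bounded in modulus by $\zeta-\zeta'$. This difference vanishes unless $\delta h<1$ and $\delta h'>1/2$. In that case it is at most $\min(1,2y)$, and $4(1+y)\delta^2hh'\ge1$. Hence
\[
\zeta-\zeta'\le(2\delta)^a(hh')^{a/2}\,(1+y)^{a/2}\min(1,2y).
\]
Since $a<1$, Lemma 1 applies with $\Phi=(1+y)^{a/2}\min(1,2y)$ and bounds the other two terms by $C\delta^aB^2$.

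Finally, $1-\zeta\le(2\delta h)^a$ gives $|\la J,(1-\zeta)\psi\ra|\le C\delta^aB^2$. We have shown that $\la J,\psi\ra=\la\zeta\phi,F_*\ra+O(\delta^aB^2)$. The same argument with $\vt\equiv1$, $M=0$ and the same $\delta$ gives this formula for $\la J_*,\psi_*\ra$. $\square$

\medskip\noindent{\it Proof of Theorem 1.} Define $G_*F_0$ as the component $n=0$ of the solution of the limit problem. In Lemma 3 take $h_0=p^2/s$, and let $F=F_*$, $J=J_*$ be unit vectors in the sector $n=0$. Then $B^2=h_0^a/s$, which gives (\ref{main}). Dilation of all momenta, including $m$, by $l$ multiplies both $H$ and the limit operator $A$ by $l^z$. Self-similarity now follows from uniqueness. $\square$

\medskip\noindent{\it Proof of Theorem 2.} We first reduce the case $\eta>\ve$ to the setting of Sec.~3. Let $\vt$ be supported in $|k|\le\Lambda_1$. Then (\ref{v}) is the model with both exponents equal to $\eta$, coupling $w\Lambda_1^{2(\eta-\ve)}$ and cutoff function $\vt(k)(|k|/\Lambda_1)^{\eta-\ve}\le1$. The integrability condition at small $k$ holds because $\ve<1$. Thus Sec.~3 applies in both cases.

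Take $\lambda=\mu^z$ and $h_0=\mu^\eta$. For a vector $e\perp p$, regarded as a state with $n=0$, let $\xi$ solve the reduced problem with source $A_+e$. Separating the sector $n=0$ in (\ref{weak}) gives, for real $e,\tilde e\perp p$,
\[
\tilde e\cdot(G^{-1}-\lambda-M)e=\la A_+\tilde e,\xi\ra .
\]
Replace $p$ by $lp$ and let $l\to0$. By dominated convergence, $l^{-1}A_+e$ tends in the norm $\|\cdot\|_{-1}$ to the one-quantum state
\[
F_e(k)=-i\vt(k)\,P(k)e\otimes\sigma(k)p .
\]
The states $l^{-1}\xi$ are bounded in $\|\cdot\|_1$ by (\ref{en}). For $n\ge1$ the projectors $P(lp-\sum k_i)$ converge almost everywhere. Using test vectors projected by them, we see that every weak limit of $l^{-1}\xi$ solves the reduced problem with total momentum zero and source $F_e$. That solution, $\xi_e$, is unique. Hence (\ref{D}) exists and
\begin{equation}
\tilde e\cdot D_\mu(p)e=\tilde e\cdot M(p)e+\la F_{\tilde e},\xi_e\ra . \label{DF}
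\end{equation}
This expression is quadratic in $p$. It is real because $\overline{G(\lambda,p)}=G(\lambda,-p)$ for real $\lambda$.

(i) For the limit problem, scaling shows that (\ref{DF}) has the form $\mu^{-\ve}\tilde e\cdot D_*(p)e$. This defines $D_*$. The regularized and limit sources agree on $\{\delta h\le1\}$, and for $|e|=1$ both satisfy
\[
\|h^{a/2}F_e\|_{-1}^2\le\ve\kappa p^2\int_0^\infty\frac{k^{1-2\ve}(\mu^\ve+k^\ve)^a}{\mu^z+k^z}\,dk=Cp^2\mu^{(a-1)\ve}.
\]
Lemma 3 and $\|M\|\le\delta p^2$ give the stated rate.

To prove (\ref{two}), take $\mu=1$ in the limit problem. By (\ref{en}),
\[
e\cdot D_*e=\|\xi_e\|_1^2\le\|F_e\|_{-1}^2=e\cdot D^{(1)}e .
\]
For a one-quantum state $\phi$ with total momentum zero,
\begin{align*}
\|A_+\phi\|_{-1}^2&\le2\int|\phi(k)|^2\int\frac{|\sigma(k')k|^2}{1+k^z+k'^z}\,dk'\,dk\\
&\le2\kappa c_\ve\int|\phi(k)|^2k^2(1+k^z)^{-\ve/z}dk\le2\kappa c_\ve\|\phi\|_1^2 .
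\end{align*}
By truncation we may therefore use $\phi=E^{-1}F_e$ in (\ref{weak}). The states $E\phi$ and $A_+\phi$ lie in different sectors, so
\[
\|F_e\|_{-1}^2=\la E\phi+A_+\phi,\xi_e\ra\le(1+2\kappa c_\ve)^{1/2}\|F_e\|_{-1}\|\xi_e\|_1 .
\]
This is the lower bound.

(ii) Let $\phi$ be $E^{-1}F_e$ restricted to $|k|\le L\mu$. The preceding calculation now gives $\|A_+\phi\|_{-1}\le C(L\mu)^{\eta-\ve}\|\phi\|_1$. Also $\|M\phi\|_{-1}\le C(L\mu)^\eta\|\phi\|_1$. Thus (\ref{weak}) implies $\|\phi\|_1\le(1+o(1))\|\xi_e\|_1$ as $\mu\to0$. The ratio $\|\phi\|_1/\|F_e\|_{-1}$ tends to one if $\mu\to0$ and then $L\to\infty$, since $\eta<2\ve$. With (\ref{en}) this yields
\[
\|\xi_e-E^{-1}F_e\|_1^2\le\|F_e\|_{-1}^2-\|\xi_e\|_1^2=o(\|F_e\|_{-1}^2).
\]
Finally, $\mu^{2\ve-\eta}\la F_{\tilde e},E^{-1}F_e\ra\to\tilde e\cdot D^{(1)}e$ and $\mu^{2\ve-\eta}M\to0$. The claim follows from (\ref{DF}). $\square$

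\sect{5. UNIVERSALITY OF THE CORRELATION FUNCTIONS}

In this section we work in the periodic box with $\ve=\eta<1$, and consider two copies of the field. A state $\Psi$ is a function of the velocity modes with values in the tensor square of the space of transverse fields. In the Fock representation it depends on the quanta and on $q=(q_1,q_2)\in\mathbb Z^{2d}$. The advection operator is $A=A_1+A_2$, and we take $\lambda=1$. Test vectors are supported on finitely many configurations. Inequality (\ref{CS}) remains valid for each copy. However, $q$ is no longer determined by the quanta, so (\ref{key}) needs a substitute.

\begin{lemma}
Let $(1+H-A)\Psi=0$ weakly and $\|\Psi\|_1<\infty$. Suppose that the norm of $\Psi$ in the two field variables is a bounded function of the velocity modes. Then $\Psi=0$.
\end{lemma}

\noindent{\it Proof.} Let $S_j=\{2^j\le|q|<2^{j+1}\}$ and $\rho_j=\|1_{S_j}\Psi\|$.

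\smallskip
{\it Step 1. We show that}
\begin{equation}
\sum_{j\ge1}2^{jz}\rho_j^2/j<\infty. \label{reg}
\end{equation}
Fix a large integer $L$ and put $K=2^j$. The constants $c,C$ do not depend on $j$ or $L$, while $C_L$ may depend on $L$. Call a quantum hard if $|k|>K$ and soft otherwise. The state $Y=1_{H\le K^z}\Psi$ has no hard quanta, and
\begin{equation}
\rho_j\le\|1_{S_j}Y\|+K^{-z/2}\|1_{S_j}\Psi\|_1 . \label{Y}
\end{equation}

Let $Z_j$ be the shell $2^LK\le|k|<2^{L+1}K$. Let $r_j$ be the norm $\|\cdot\|_1$ of the part of $\Psi$ in which one of the two largest quanta lies in $Z_j$. Then $\sum r_j^2\le2\|\Psi\|_1^2$. Let $\Pi$ project on the finitely many configurations with exactly one hard quantum $k$, such that $k\in Z_j$, $(q_1+k,q_2)\in S_j$, and the soft quanta contribute at most $K^z$ to $H$. The equation gives
\begin{equation}
\Pi A_+^{\rm hard}Y=\Pi(1+H)\Psi+\Pi(A_+^{\rm hard})^*\Psi-\Pi A^{\rm soft}\Psi. \label{proj}
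\end{equation}

The first term on the right has norm at most $C_LK^{z/2}r_j$. The same bound holds for the second term. This follows by duality from (\ref{CS}), because $|q|\le C_LK$ on the range of $\Pi$ and $\sum_{|k|>K}\|\sigma\|^2k^{-z}\le CK^{-\ve}$.

The third term involves only the component $\tilde\Psi$ with exactly one hard quantum, lying in $Z_j$. We have $\|\tilde\Psi\|\le K^{-z/2}r_j$. Since $\tilde\Psi$ is an orthogonal projection of $\Psi$ in the hard modes, its norm at fixed soft modes is bounded by a constant. Let $V$ be the maximum over the box of the modulus of the soft part of the velocity. Writing the advection in divergence form gives $\|\Pi A^{\rm soft}\Psi\|\le C_LK\|V\tilde\Psi\|$.

The soft velocity has variance at most $CK^{2-2\ve}$, since $\ve<1$. By Bernstein's inequality, $V$ is at most twice the maximum over a grid of $CK^d$ points. Hence $V>tK^{1-\ve}$ has probability at most $CK^de^{-ct^2}$. Splitting at $t=C\sqrt j$ with $C$ large gives
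\[
\|V\tilde\Psi\|\le C\sqrt j\,K^{1-\ve}\|\tilde\Psi\|+CK^{-2}.
\]
The norm of the right-hand side of (\ref{proj}) is therefore at most $C_L(\sqrt j\,K^{z/2}r_j+K^{-1})$.

On the left-hand side, the first copy contributes the squared norm
\[
\sum_{q\in S_j}\sum_{k\in Z_j}|\sigma(k)q_1|^2\,\|P(q_1-k)Y(q)\|^2\ge c(2^LK)^{2-2\ve}\sum_{q\in S_j}q_1^2\|Y(q)\|^2 .
\]
To check this bound, write $\|P(k)Y(q)\|^2={\rm tr}\,P(k)\Gamma$, where $\Gamma$ is a real nonnegative $d\times d$ matrix of trace $\|Y(q)\|^2$. If $e$ is its leading unit eigenvector, then ${\rm tr}\,P(k)\Gamma\ge|P(k)e|^2\|Y(q)\|^2/d$. For large $L$ a fixed fraction of the points of $Z_j$ lies outside narrow cones around $\pm q_1$ and $\pm e$, and $k-q_1$ is nearly parallel to $k$. The bound then follows from $R\ge cP$.

The second copy contributes to the same configuration through the value $Y(q_1-k,q_2+k)$, whose argument lies in $S_{j+L}\cup S_{j+L+1}$. Its vertex satisfies
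\[
|\sigma(k)(q_2+k)|=|\sigma(k)q_2|\le CK(2^LK)^{1-d/2-\ve}.
\]
Each argument arises from at most $CK^d$ pairs $(q,k)$. The squared norm of this contribution is thus at most $C2^{-Ld}K^2(2^LK)^{2-2\ve}(\rho_{j+L}+\rho_{j+L+1})^2$.

Repeat the argument with the two copies interchanged, add the results, and use $|q|\ge K$ on $S_j$ together with (\ref{Y}). We obtain
\[
\rho_j\le\beta(\rho_{j+L}+\rho_{j+L+1})+\sqrt j\,2^{-jz/2}\,\tilde r_j,\qquad\beta=C2^{-Ld/2},\quad\sum_j\tilde r_j^2<\infty .
\]
Choose $L$ so that $2\beta\sqrt{L+2}\le1/2$. The shift operator on the right then has norm at most $1/2$, both on bounded sequences and in the weighted $\ell^2$ space defined by (\ref{reg}). Since $\rho_j$ is bounded, iteration proves (\ref{reg}).

\smallskip
{\it Step 2.} Let $K=2^l$ and $\theta=\zeta(|q|/K)$. In the box $\sum_k\|\sigma\|^2k^{-z}<\infty$, and $\sigma(k)q_i=\sigma(k)(q_i-k)$. So (\ref{CS}) gives $|\la A\phi,\Psi\ra|\le CK\|\phi\|_1\|\Psi\|_1$ for $\phi$ supported in $|q|\le K$. By density we may test the equation with $\theta^2\Psi$.

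As in (\ref{id}), $\|\theta\Psi\|_1^2$ then equals $\re T[\theta'^2-\theta^2](\Psi,\Psi)$ summed over the two copies. The kernel is at most $C\min(1,|k|/K)$, and on its support the vertex is at most $\|\sigma(k)\|\min(|q|,K)$. Using (\ref{CS}) and $z>\ve$, we find
\[
\|\theta\Psi\|_1^4\le C\|\Psi\|_1^2K^{-\ve}\|\min(|q|,K)\Psi\|^2\le C\|\Psi\|_1^2\sum_{j\ge0}2^{-\ve|l-j|}\,2^{jz}\rho_j^2 .
\]
Divide by $l$ and sum over $l\ge1$. The right-hand side has a finite sum by (\ref{reg}). Since $\|\theta\Psi\|_1$ increases to $\|\Psi\|_1$ and $\sum1/l$ diverges, $\Psi=0$. $\square$

\medskip\noindent{\it Proof of Theorem 3.} Let $b^{(1)},b^{(2)}$ solve the unforced equation with two regularizations and the same real initial value $b_0$. Let $\Psi$ be the Laplace transform at $\lambda=1$ of the conditional expectation of $b^{(1)}(t)\otimes b^{(2)}(t)$ given the modes at time $t$. Its norm in the field variables is at most $\|b_0\|^2$ almost surely. It solves the regularized two-copy equation with the source $b_0\otimes b_0$ in the sector $n=0$.

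Moreover, $\|\Psi\|_1\le\|b_0\|^2$. Indeed, the regularized velocities are trigonometric polynomials, so the $b^{(i)}$ are strong limits of their Fourier--Galerkin approximations. For these $q$ is bounded, and testing with $\tau^2\Psi$ gives the energy inequality with an error $O(N^{-1/2})$.

When $\delta\to0$ for both regularizations, every weak limit of $\Psi$ keeps these two bounds and solves the limit equation. By Lemma 4 there is only one such limit. Put $X^{(i)}(t)=\int\varphi\cdot b^{(i)}\,dx$ with real $\varphi$. Then $\int_0^\infty e^{-t}\la X^{(i)}X^{(j)}\ra dt$ has the same limit for all $i,j\in\{1,2\}$, and hence
\begin{equation}
\int_0^\infty e^{-t}\big\la|X^{(1)}(t)-X^{(2)}(t)|^2\big\ra\,dt\to0. \label{cauchy}
\end{equation}

Now write $f=\sum_jc_je_j(x)\dot W_j(t)$, with orthonormal transverse fields $e_j$, independent Brownian motions $W_j$ and $\sum c_j^2<\infty$. By stationarity of $v$, the mean square difference of the two smeared forced solutions is
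\[
\sum_jc_j^2\int_0^t\big\la|X_j^{(1)}(t')-X_j^{(2)}(t')|^2\big\ra\,dt',
\]
where $X_j^{(i)}$ corresponds to $b_0=e_j$. It tends to zero by (\ref{cauchy}) and dominated convergence. This gives a common limit in $L^2$. Given $v$, the smeared field is Gaussian with variance at most $t\|\varphi\|^2\sum c_j^2$. All its moments are thus uniformly bounded, and convergence holds in every $L^r$. $\square$

\sect{CONCLUSIONS}

The IR stability of the regime $\ve=\eta$ of the anisotropic $A=0$ model has been established without the loop expansion. For the response function it holds for all $0<\ve<2$, in every integer dimension $d\ge2$ and for any anisotropy and coupling, with
\[
\omega\ge a_*\ve\ge\ve\,(1+\pi^2\kappa/3)^{-1/2}.
\]
For $\ve<1$ the exact charges converge to a nontrivial fixed point, as they do in the rapid-change regime. On the same part of the line $\ve=\eta$, the finite-time correlation functions in a box are universal.

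Several questions remain open. The bound on $\omega$ vanishes as $\kappa\to\infty$, and the frozen regime $\eta<\ve$ is not covered. Theorems 2 and 3 are not proved for $\ve\ge1$, where sweeping by the largest eddies becomes important \cite{Ant,CGHKV}. The limit $t\to\infty$ in Theorem 3 and the anomalous exponents of the limiting field have not been considered.

\renewcommand{\refname}{\centerline{\normalsize\bf REFERENCES}}
\end{document}
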